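\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{myquestion}{Question}

\newcommand{\tp}{\mathrm{top}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sm}{\mathrm{sum}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rest}{\mathrm{rest}}
\newcommand{\LL}{{\cal L}}
\newcommand{\UD}{\textsc{Up-Down}}

\title{Realizing Degree Sequences with Two Choices per Vertex\\ is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In degree sequence optimization, each of $n$ vertices has a cost function, and the task is to find a simple graph on these vertices that minimizes the total cost of its degrees. Polynomial-time algorithms are known when the functions are identical and when they are convex. The complexity for arbitrary functions has been open since the work of Deza, Levin, Meesum and Onn. For the bipartite analogue, called line sum optimization, Onn conjectured that a polynomial-time algorithm exists.

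We show that both problems are NP-hard, so the conjecture is false unless $\mathrm{P}=\mathrm{NP}$. In fact, it is NP-complete to decide whether a graph exists when every vertex is given {\em at most two} admissible degrees. The same holds for $(0,1)$-matrices with prescribed row sums and two admissible sums for each column. We also show that the minimum deviation from given degree lists is NP-hard to approximate within an additive error of $n^{1-\epsilon}$, and that degree lists with bounded gaps can be realized in polynomial time.
\end{abstract}

\section{Introduction}

A degree realization problem specifies requirements on the degrees of $n$ vertices and asks for a simple graph that meets them. If every degree is prescribed, the problem is solved by the theorem of Erd\H{o}s and Gallai~\cite{EG60}. If every degree must lie in a given interval, it is solved by the theorem of Cai, Deng and Zang~\cite{CDZ00}. Bar-Noy, Choudhary, Peleg and Rawitz~\cite{BCPR19} find a suitable degree sequence for given intervals in $O(n\log n)$ time. Their method rests on the {\em levelling operation}, which moves one unit from a larger entry of a sequence to a smaller one.

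The next step is to replace intervals by sets. A {\em list sequence} is a tuple $\LL=(L_1,\ldots,L_n)$ of non-empty subsets of $\{0,\ldots,n-1\}$. It is {\em realizable} if some simple graph on the vertices $1,\ldots,n$ has $\deg(i)\in L_i$ for all $i$. More generally, one may be given tables of integer functions $f_1,\ldots,f_n$ and look for a graph that minimizes $\sum_i f_i(\deg(i))$. This is {\em degree sequence optimization} over the complete graph, introduced by Deza, Levin, Meesum and Onn~\cite{DLMO18}, who solved the case $f_1=\cdots=f_n$. The general case is stated as open in~\cite{DO21,Onn23}.

\begin{myquestion}[Graphs]
Can degree sequence optimization over the complete graph be solved in polynomial time?
\end{myquestion}

Over a complete bipartite graph, the task is to find a $(0,1)$-matrix of given dimensions that minimizes the total of given functions of its row sums and column sums. This is {\em line sum optimization}. Its special case with prescribed row sums is {\em column sum optimization}. Onn~\cite{Onn21} conjectured a positive answer to the following question.

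\begin{myquestion}[Matrices]
Can line sum optimization be solved in polynomial time?
\end{myquestion}

\subparagraph*{Our Contributions.}
Assuming $\mathrm{P}\ne\mathrm{NP}$, we answer both questions in the negative. Hardness appears as soon as lists of size two are allowed.

\begin{theorem}\label{thm:graph}
Deciding whether a list sequence is realizable is NP-complete, even if every list has at most two elements.
\end{theorem}

An instance of this problem has no host graph in which to build gadgets, and all its numbers are smaller than $n$. Our reduction obtains its structure from levelling. In~\cite{BCPR19}, a graphic sequence is brought to a levelled form by observing that every non-trivial levelling operation decreases a polynomially bounded potential, the {\em spread}. We use that observation to enforce consistency. The instance encodes many candidate solutions of an exact cover problem, and each candidate is checked against a single element. The Erd\H{o}s--Gallai inequalities force each candidate to be a levelling of the next one. Since the spread can change only polynomially many times, a long run of candidates must coincide, and their common value passes all the checks.

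\begin{theorem}\label{thm:matrix}
Given a prescribed sum for every row and two admissible sums for every column, deciding whether a $(0,1)$-matrix with such sums exists is NP-complete.
\end{theorem}

For this theorem we replace the spread by a potential that permits levelling inside certain ranges of values and detects levelling between them. The two questions are then settled by charging $0$ for an admissible degree and $1$ for any other degree.

\begin{theorem}\label{thm:opt}
Degree sequence optimization over complete graphs, line sum optimization and column sum optimization are NP-hard, even if all functions take values in $\{0,1\}$.
\end{theorem}

Two further results are given in Section~\ref{sec:ext}. The minimum deviation, which for intervals is computable in $O(n\log n)$ time~\cite{BCPR19}, is hard to approximate for lists even within an additive error of $n^{1-\epsilon}$. On the other hand, realizability is decidable in polynomial time if consecutive elements of each list differ by at most a constant.

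\subparagraph*{Related work.}
Finding a subgraph of a given host graph with degrees in given lists is the general factor problem of Lov\'asz~\cite{Lov72}. Cornu\'ejols~\cite{Cor88} solved it when consecutive elements of each list differ by at most two. It is NP-complete for larger gaps, by reductions that encode the instance in the host graph, and these do not apply to complete hosts.

Degree sequence optimization is polynomial for convex functions over any host~\cite{AS09,DO21}, and for arbitrary functions over hosts of bounded treewidth~\cite{Onn23}. Meunier and Onn~\cite{MO26} recently studied quadratic functions. Column sum optimization is polynomial if the functions are identical or the row sums are bounded~\cite{Onn21}. Kouteck\'y and Onn~\cite{KO21} solved line sum optimization when all rows share one function and all columns share another, and also over matrices with non-increasing line sums.

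Realizing an exactly prescribed sequence is NP-complete for $3$-uniform hypergraphs~\cite{DLMO18} and for planar graphs~\cite{ZT26}. In our setting the realizing graph is unrestricted. The device of repeating a list of checks until a monotone quantity stops changing is borrowed from Lokshtanov, Marx and Saurabh~\cite{LMS18}.

\subparagraph*{Organization of the Paper.}
Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:tools} contains three lemmas on levelling. Theorem~\ref{thm:graph} is proved in Section~\ref{sec:graph}, and Theorem~\ref{thm:matrix} in Section~\ref{sec:matrix}. Section~\ref{sec:ext} derives Theorem~\ref{thm:opt} and the two further results.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $z_+$ for $\max\{z,0\}$. Entries of sequences are non-negative integers. A sequence is {\em graphic} if it is the degree sequence of a simple graph. Two sequences are {\em similar} if one is a permutation of the other.

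For $X=(x_1,\ldots,x_n)$, let $\tp_k(X)$ be the sum of its $k$ largest entries, and let $\sm(X)=\tp_n(X)$. The {\em excess} of $X$ over an integer $\theta$ and the {\em spread} of $X$ are
$$
\ex_X(\theta)=\sum_{i=1}^n (x_i-\theta)_+
\qquad\text{and}\qquad
\phi(X)=\sum_{i<j}|x_i-x_j| .
$$
A {\em levelling operation} picks two entries $x_i>x_j$ and replaces them by $x_i-1$ and $x_j+1$. We write $X\preceq Y$ if a sequence similar to $X$ can be obtained from $Y$ by levelling operations. This is the classical majorization order.

\begin{theorem}[Muirhead; Hardy, Littlewood and P\'olya; see~\cite{MOA11}]\label{thm:maj}
For sequences $X,Y$ of equal length and equal sum, the following are equivalent:
(i) $X\preceq Y$;
(ii) $\tp_k(X)\le\tp_k(Y)$ for all $k$;
(iii) $\ex_X(\theta)\le\ex_Y(\theta)$ for all integers $\theta$.
\end{theorem}

A {\em labelling} is a map $\chi:[1,n]\to\{-1,0,1\}$. Put $S=\chi^{-1}(1)$ and $T=\chi^{-1}(-1)$. For a sequence $D=(d_1,\ldots,d_n)$, define
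\begin{equation}\label{eq:slack}
\slack_D(\chi)
=|S|\,(n-1-|T|)-\sum_{x\in S}d_x+\sum_{x\in T}d_x
=\sum_{x<y}(\chi_x+\chi_y)_+-\sum_x\chi_xd_x .
\end{equation}
The {\em Durfee number} of $D$ is the largest $h$ such that at least $h$ entries of $D$ are at least $h$. We use two standard forms of the Erd\H{o}s--Gallai theorem.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG60}; see~\cite{Kor73,MP95}]\label{thm:EG}
For a sequence $D$ with even sum and Durfee number $h$, the following are equivalent:
(i) $D$ is graphic;
(ii) $\slack_D(\chi)\ge0$ for every labelling $\chi$;
(iii) $\tp_k(D)+k\le\sum_{i=1}^n\min\{d_i,k\}$ for every $k\in[1,h]$.
\end{theorem}

\begin{theorem}[Gale~\cite{Gal57}, Ryser~\cite{Rys57}]\label{thm:GR}
Let $X,Y$ be sequences of length $n$ with entries at most $m$. There is an $m\times n$ $(0,1)$-matrix with column sums $X$ whose $i$th row has sum $|\{j: y_j\ge i\}|$ for all $i$ if and only if $X\preceq Y$.
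\end{theorem}

Both reductions start from {\em exact cover by triples}, which is NP-complete~\cite{GJ79}. The input consists of three-element subsets $E_1,\ldots,E_r$ of $[1,q]$, and the question is whether some of them partition $[1,q]$. We may assume that every element lies in some triple, so that $q\le3r$.

\section{Main Tools}\label{sec:tools}

The three lemmas of this section are used in Sections~\ref{sec:graph}, \ref{sec:matrix} and~\ref{sec:ext}, respectively.

\subparagraph*{Levelling chains.}
The first lemma is the potential argument of~\cite[Lemmas 1 and 3]{BCPR19}, in the form that we need.

\begin{lemma}\label{lem:chain}
Let $X_1\preceq X_2\preceq\cdots\preceq X_R$ be sequences of length $\mu\le\ell$ with entries in $[1,\ell]$. Then there are at most $\ell^3$ indices $t$ for which $X_t$ and $X_{t+1}$ are not similar.
\end{lemma}
\begin{proof}
If $X$ has entries $x_1\ge\cdots\ge x_\mu$, then
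$$
\phi(X)=\sum_{i=1}^\mu(\mu+1-2i)x_i=2\sum_{k=1}^\mu\tp_k(X)-(\mu+1)\,\sm(X).
$$
By Theorem~\ref{thm:maj}, $\phi(X_t)\le\phi(X_{t+1})$. Equality requires all values $\tp_k$ to agree, in which case the two sequences are similar. The spread is an integer in $[0,\ell^3]$, and the bound follows.
\end{proof}

\subparagraph*{Levelling inside bins.}
Fix an integer $B\ge1$. For $b\in[1,B]$, call the set $[4b,4b+3]$ {\em bin} $b$. Define
$$
\psi(z)=\sum_{b=1}^B\big((z-4b+1)_++(z-4b)_+\big),
$$
and let $\psi(Z)=\sum_j\psi(z_j)$ for a sequence $Z$. The function $\psi$ is non-negative and non-decreasing, and it is affine on each bin. In particular, levelling two entries of the same bin does not change $\psi(Z)$.

\begin{lemma}\label{lem:bins}
Let $Z\preceq Y$ have entries in $[4,4B+3]$, and suppose that $\psi(Z)=\psi(Y)$. Then in every bin, $Z$ and $Y$ have the same number of entries and the same sum of entries.
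\end{lemma}
\begin{proof}
We have $\psi(Z)=\sum_b\big(\ex_Z(4b-1)+\ex_Z(4b)\big)$. By Theorem~\ref{thm:maj}, each of these $2B$ terms is at most the corresponding term for $Y$, so they are all equal to their counterparts.

The number of entries of $Z$ that are at least $4b$ is $\nu_b=\ex_Z(4b-1)-\ex_Z(4b)$, and their sum is $\ex_Z(4b)+4b\nu_b$. Hence these two quantities agree for $Z$ and $Y$. Taking differences between consecutive values of $b$ proves the lemma.
\end{proof}

\subparagraph*{Moving entries towards a common level.}

\begin{lemma}\label{lem:durfee}
Let $D$ be graphic with Durfee number $h$. Let $D'$ have even sum, and suppose that every $d'_i$ lies between $d_i$ and $h$, inclusive. Then $D'$ is graphic.
\end{lemma}
\begin{proof}
At least $h$ entries of $D'$ are at least $h$, and at most $h$ of them exceed $h$. So $D'$ has Durfee number $h$. Let $k\le h$. In both sequences the $k$ largest entries are at least $h$, and $\max\{d'_i,h\}\le\max\{d_i,h\}$ for all $i$. Thus $\tp_k(D')\le\tp_k(D)$. Also $\min\{d'_i,k\}\ge\min\{d_i,k\}$ for all $i$. Therefore $D'$ satisfies Theorem~\ref{thm:EG}(iii).
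\end{proof}

\section{NP-Completeness for Graphs}\label{sec:graph}

The reduction passes through a numerical problem that we call \UD. An instance consists of {\em items} $(u_j,v_j)$ for $j\in[1,N]$ and {\em tests} $(\alpha_b,\beta_b,H_b)$ for $b\in[1,B]$. All numbers are integers, possibly negative, and are written in unary. They are required to satisfy
$$
\alpha_1<\cdots<\alpha_B,\qquad \beta_1<\cdots<\beta_B,\qquad
u_j\ge\alpha_1\ \text{ and }\ v_j\ge\beta_1\ \text{ for all } j .
$$
A set $U\subseteq[1,N]$ is a {\em solution} if, for every $b\in[1,B]$,
$$
\load_b(U):=\sum_{j\in U}(u_j-\alpha_b)_++\sum_{j\notin U}(v_j-\beta_b)_+\ \le\ H_b .
$$
Each item will become a vertex with two admissible degrees, and $U$ will be the set of those vertices that take the larger one.

\subsection{From Exact Cover to \UD}

\begin{theorem}\label{thm:UD}
Deciding whether an instance of \UD\ has a solution is NP-hard.
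\end{theorem}

Given triples $E_1,\ldots,E_r\subseteq[1,q]$, set
$$
\ell=4r,\qquad \mu=2r,\qquad \sigma=4r^2+r,\qquad R=q(\ell^3+1),
$$
$$
W=2\ell+1,\qquad P=(\ell+1)W,\qquad K=\ell P .
$$

\subparagraph*{The items.}
There are $R$ {\em layers} of $\ell$ items each. Layer $t\in[1,R]$ checks the element $e(t)\in[1,q]$ with $e(t)\equiv t \pmod q$. For $i\in[1,\ell]$, let $a_{t,i}=1$ if $4$ divides $i$ and $e(t)\in E_{i/4}$, and let $a_{t,i}=0$ otherwise. The item $(t,i)$ is defined by
$$
p_{t,i}=tP+iW+a_{t,i},\qquad u_{t,i}=Kp_{t,i},\qquad v_{t,i}=(K+1)p_{t,i}.
$$
Note that $tP+W\le p_{t,i}<(t+1)P$.

For a set $U$ of items, let $J_t=\{i:(t,i)\in U\}$. We also regard $J_t$ as the sequence of its elements. Layer $t$ is {\em correct} if
$$
|J_t|=\mu
\qquad\text{and}\qquad
\sum_{i\in J_t}(iW+a_{t,i})=\sigma W+1 .
$$
Since $W>\ell$, the second equation holds if and only if $\sm(J_t)=\sigma$ and $\sum_{i\in J_t}a_{t,i}=1$.

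\subparagraph*{The tests.}
For an integer $\theta$, define
$$
F_U(\theta)=\sum_{(t,i)\in U}(p_{t,i}-\theta)_+,
\qquad
\Phi(\theta)=\sum_{\substack{t\in[1,R]\\ \theta\le tP+W}}\big(\mu(tP-\theta)+\sigma W+1\big),
$$
and put $\Delta(\theta)=F_U(\theta)-\Phi(\theta)$. The function $\Phi$ does not depend on $U$. Its term for layer $t$ is the contribution of that layer to $F_U(\theta)$ when the layer is correct. Call the numbers $tP$ and $tP+W$, for $t\in[0,R+1]$, {\em anchors}. We impose the following conditions on $U$:
\begin{align}
K\Delta(-W)&\le(K+1)\Delta(-W), \label{eq:t1}\\
K\Delta(\theta)&\le(K+1)\Delta(\theta+P)
 &&\text{for }\theta\in\{tP,\,tP+W\},\ t\in[0,R], \label{eq:t2}\\
K\Delta(\theta)&\le(K+1)\Delta(\theta+P)+K\ell
 &&\text{for }\theta=tP+iW,\ t\in[1,R-1],\ i\in[2,\ell]. \label{eq:t3}
\end{align}

Each condition has the form $K\Delta(\theta)\le(K+1)\Delta(\theta')+c$, and we express it as a test. Let $F_{\rm all}$ be the function $F_U$ for the set of all items, and take
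$$
\alpha=K\theta,\qquad \beta=(K+1)\theta',\qquad
H=K\Phi(\theta)+(K+1)\big(F_{\rm all}(\theta')-\Phi(\theta')\big)+c .
$$
The load of $U$ in this test is $KF_U(\theta)+(K+1)\big(F_{\rm all}(\theta')-F_U(\theta')\big)$. It is at most $H$ exactly when the condition holds.

When the tests are ordered by $\theta$, both $\theta$ and $\theta'$ increase strictly. The first test has $\alpha,\beta<0$, whereas all item values are positive. All numbers are bounded by a polynomial in $q$ and $r$. We have thus built a valid instance of \UD\ in polynomial time.

\begin{lemma}\label{lem:correct}
Conditions \eqref{eq:t1} and \eqref{eq:t2} hold if and only if every layer is correct.
\end{lemma}
\begin{proof}
If every layer is correct, then $\Delta$ vanishes at $-W$ and at all anchors, so both conditions hold.

Conversely, assume \eqref{eq:t1} and \eqref{eq:t2}. At the two anchors with $t=R+1$ we have $\Delta=0$. Applying \eqref{eq:t2} for $t=R,R-1,\ldots,0$ shows that $\Delta\le0$ at all anchors. In particular,
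$$
K\Delta(0)\le(K+1)\Delta(P)\le K\Delta(P).
$$
The function $\Delta$ is affine on the range $\theta\le P+W$, so it is non-decreasing there. By \eqref{eq:t1},
$$
0\le\Delta(-W)\le\Delta(P)\le0 .
$$
Hence $\Delta$ vanishes on that whole range. Applying \eqref{eq:t2} for $t=0,1,\ldots,R$ now shows that $\Delta\ge0$ at all anchors. So $\Delta=0$ at all anchors.

We conclude by downward induction on $t\in[1,R]$. If all layers above $t$ are correct, then
$$
\Delta(tP)=\sum_{i\in J_t}(iW+a_{t,i})-(\sigma W+1),
\qquad
\Delta(tP)-\Delta(tP+W)=W(|J_t|-\mu).
$$
Both quantities are zero, so layer $t$ is correct.
\end{proof}

\begin{lemma}\label{lem:level}
Suppose that every layer is correct.
\begin{enumerate}
\item[(a)] If $J_1=\cdots=J_R$, then \eqref{eq:t3} holds.
\item[(b)] If \eqref{eq:t3} holds, then $J_1\preceq J_2\preceq\cdots\preceq J_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\in[2,\ell]$ and write $\Delta_t=\Delta(tP+iW)$ for $t\in[1,R]$. The layers above $t$ cancel against $\Phi$, and the layers below $t$ contribute nothing. Therefore
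$$
\Delta_t=\sum_{i'\in J_t,\ i'\ge i}\big((i'-i)W+a_{t,i'}\big).
$$
This sum has at most $\ell$ terms, each smaller than $P$. It follows that
\begin{equation}\label{eq:sandwich}
0\le\Delta_t<K
\qquad\text{and}\qquad
W\,\ex_{J_t}(i)\le\Delta_t\le W\,\ex_{J_t}(i)+\ell .
\end{equation}
As $0\le\Delta_{t+1}<K$ and all values are integers, the inequality $K\Delta_t\le(K+1)\Delta_{t+1}+K\ell$ is equivalent to
\begin{equation}\label{eq:simple}
\Delta_t\le\Delta_{t+1}+\ell .
\end{equation}
If $J_t=J_{t+1}$, then \eqref{eq:simple} follows from \eqref{eq:sandwich}. This proves (a).

For (b), inequalities \eqref{eq:sandwich} and \eqref{eq:simple} give $W\,\ex_{J_t}(i)\le W\,\ex_{J_{t+1}}(i)+2\ell$. Since $W>2\ell$, we obtain $\ex_{J_t}(i)\le\ex_{J_{t+1}}(i)$ for all $i\in[2,\ell]$. For $i\le1$ both excesses equal $\sigma-i\mu$, and for $i>\ell$ both are zero. The two sequences have length $\mu$ and sum $\sigma$, so $J_t\preceq J_{t+1}$ by Theorem~\ref{thm:maj}.
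\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UD}]
Suppose that an exact cover exists. Form a set $J$ by taking, for each $k\in[1,r]$, the pair $\{4k-3,4k\}$ if $E_k$ is in the cover and the pair $\{4k-2,4k-1\}$ otherwise. Then $|J|=\mu$ and $\sm(J)=\sum_{k=1}^r(8k-3)=\sigma$. Every element is covered once, so $\sum_{i\in J}a_{t,i}=1$ for all $t$. Choosing $J_t=J$ for all $t$ thus makes every layer correct. By Lemmas~\ref{lem:correct} and~\ref{lem:level}(a), this is a solution.

Conversely, let $U$ be a solution. By Lemmas~\ref{lem:correct} and~\ref{lem:level}(b), every layer is correct and $J_1\preceq\cdots\preceq J_R$. Split the layers into $\ell^3+1$ groups of $q$ consecutive layers. By Lemma~\ref{lem:chain}, in some group all sets $J_t$ are equal to one set $J$. The layers of this group check all elements of $[1,q]$, and $\sum_{i\in J}a_{t,i}=1$ for each of them. Hence every element lies in exactly one of the triples $E_k$ with $4k\in J$.
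\end{proof}

\subsection{From \UD\ to Degree Lists}\label{sec:frame}

We now surround the items by a {\em frame} of vertices with prescribed degrees. The frame is a perturbed blow-up of the nested structure of threshold graphs~\cite{MP95}. Its purpose is to make the Erd\H{o}s--Gallai inequalities equivalent to the tests.

Fix an instance of \UD. We may assume that $N$ is odd, since an additional item $(\alpha_1,\beta_1)$ contributes to no load. Define
$$
\alpha_{B+1}=1+\max\{\alpha_B,u_1,\ldots,u_N\},\qquad
\beta_{B+1}=1+\max\{\beta_B,v_1,\ldots,v_N\},
$$
$$
\omega=(\alpha_{B+1}-\alpha_1)+(\beta_{B+1}-\beta_1),\qquad
\kappa=N+1+2\max_b|H_b| ,
$$
and let $\Lambda$ be any even integer with
\begin{equation}\label{eq:Lambda}
\Lambda\ge72\kappa\omega+4N^2 .
\end{equation}

\subparagraph*{The vertices.}
There is one vertex for each item. The frame consists of {\em blocks} $A_b$ and $C_b$, for $b\in[1,B]$, of sizes
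$$
|A_b|=\Lambda(\beta_{b+1}-\beta_b),\qquad |C_b|=\Lambda(\alpha_{b+1}-\alpha_b).
$$
Every block has even size at least $\Lambda$. The number of vertices is $n=\omega\Lambda+N$, which is odd and at most $2\omega\Lambda$. For $b\in[1,B+1]$, let $S_b=A_b\cup\cdots\cup A_B$ and $T_b=C_b\cup\cdots\cup C_B$, so that $S_{B+1}=T_{B+1}=\emptyset$. These sets have sizes
$$
s_b=\Lambda(\beta_{B+1}-\beta_b),\qquad t_b=\Lambda(\alpha_{B+1}-\alpha_b).
$$

\subparagraph*{The lists.}
Assign a weight to every unordered pair of frame vertices:
$$
w_{xy}=
\begin{cases}
1 & \text{if } x,y\in S_1, \text{ or } x\in A_b,\ y\in C_c \text{ with } b>c,\\
1/2 & \text{if } x\in A_b,\ y\in C_b,\\
0 & \text{if } x,y\in T_1, \text{ or } x\in A_b,\ y\in C_c \text{ with } b<c.
\end{cases}
$$
The weighted degree $w(x)=\sum_{y\ne x}w_{xy}$ is an integer and is constant on each block. Choose integers $\eta_x$ for $x\in T_1$, differing by at most one within each block, such that
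\begin{equation}\label{eq:eta}
\sum_{x\in T_b}\eta_x=\Lambda H_b+2N^2\qquad\text{for all } b\in[1,B].
\end{equation}
The required sum over $C_b$ is $\Lambda(H_b-H_{b+1})$ for $b<B$, and $\Lambda H_B+2N^2$ for $b=B$. Hence $|\eta_x|\le\kappa$.

A frame vertex $x$ has the single admissible degree
$$
d_x=w(x)+N\quad\text{if } x\in S_1,
\qquad\qquad
d_x=w(x)+\eta_x\quad\text{if } x\in T_1 .
$$
The vertex of item $j$ has the two admissible degrees
$$
d_j^-=\Lambda(\beta_{B+1}-v_j),\qquad\qquad d_j^+=n-1-\Lambda(\alpha_{B+1}-u_j).
$$
They satisfy
\begin{equation}\label{eq:order}
\Lambda\le d_j^-\le s_1\le n-1-t_1\le d_j^+\le n-1-\Lambda .
\end{equation}
For $x\in T_1$ we have $\Lambda/2\le w(x)\le s_1$ and $|\eta_x|\le\Lambda/2$. So all admissible degrees lie in $[0,n-1]$.

For $U\subseteq[1,N]$, let $D(U)$ be the sequence in which item $j$ has degree $d_j^+$ if $j\in U$ and $d_j^-$ otherwise. These are all the sequences that respect the lists. Each of them has even sum, because the block sizes, the sum \eqref{eq:eta} and the numbers $d_j^\pm$ are even.

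Call a labelling {\em standard of index} $b\in[1,B+1]$ if it is $1$ on $S_b$, $-1$ on $T_b$ and $0$ on the rest of the frame. Its values on the items are arbitrary.

\begin{lemma}\label{lem:standard}
If $D=D(U)$ is not graphic, then some standard labelling has negative slack.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:EG}, there is a labelling $\chi$ with $\slack_D(\chi)<0$. Define the {\em cost} of a pair $\{x,y\}$ of frame vertices as
$$
(\chi_x+\chi_y)_+-w_{xy}(\chi_x+\chi_y).
$$
It is either zero or at least $1/2$. Let $\cost(\chi)$ be the total cost of all such pairs. By \eqref{eq:slack}, $\slack_D(\chi)=\cost(\chi)+\rest(\chi)$, where
$$
\rest(\chi)=\sum_{\substack{\{x,y\}\text{ containing}\\ \text{an item}}}(\chi_x+\chi_y)_+
\ -\sum_{\text{items } j}\chi_jd_j
\ -\sum_{x\text{ in the frame}}\chi_x\big(d_x-w(x)\big).
$$
We have $N\le\kappa$, and $|d_x-w(x)|\le\kappa$ on the frame. Hence changing the label of one frame vertex changes $\rest$ by at most $2N+2\kappa\le4\kappa$. Moreover, by \eqref{eq:Lambda},
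$$
\rest(\chi)\ge-Nn-\kappa n\ge-4\kappa\omega\Lambda\ge-\Lambda^2/18 .
$$
Thus $\cost(\chi)<\Lambda^2/18$.

In each block fix a most frequent label, and call the vertices of the block that carry it {\em typical}. Every block has at least $\Lambda/3$ typical vertices. The cost of a pair of typical vertices depends only on their blocks. If it is positive for two different blocks, then $\cost(\chi)\ge\frac12(\Lambda/3)^2=\Lambda^2/18$. If it is positive within one block, then it equals $2$, and $\cost(\chi)\ge(\Lambda/3)(\Lambda/3-1)\ge\Lambda^2/18$. Both are impossible, so all pairs of typical vertices have cost zero.

Let $\lambda_b$ be the typical label of $A_b$. The pairs of weight $1/2$ show that the typical label of $C_b$ is $-\lambda_b$. The pairs inside $A_b$ show that $\lambda_b\ge0$. For $b>c$, the pairs between $A_b$ and $C_c$ show that $\lambda_b\ge\lambda_c$. Hence the labelling $\chi'$ obtained from $\chi$ by giving each frame vertex the typical label of its block is standard, and $\cost(\chi')=0$.

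Let $z$ be the number of frame vertices that are not typical. Such a vertex in $A_b$ has cost at least $1/2$ with every typical vertex of $C_b$, and likewise with $A_b$ and $C_b$ exchanged. These pairs are all distinct, so $\cost(\chi)\ge z\Lambda/6\ge4\kappa z$. Consequently,
$$
\slack_D(\chi')=\rest(\chi')\le\rest(\chi)+4\kappa z\le\slack_D(\chi)<0 ,
$$
as required.
\end{proof}

\begin{lemma}\label{lem:equiv}
If $U$ is a solution, then $D(U)$ is graphic. Otherwise, some labelling $\chi$ has $\slack_{D(U)}(\chi)\le-\Lambda/2$, and so $D(U)$ is not graphic.
\end{lemma}
\begin{proof}
Write $D=D(U)$. Let $\chi$ be standard of index $b$, and let $S'$ and $T'$ be the sets of items labelled $1$ and $-1$.

If $b=B+1$, then by \eqref{eq:order},
$$
\slack_D(\chi)=\sum_{j\in S'}(n-1-d_j)+\sum_{j\in T'}d_j-|S'||T'|\ \ge\ |S'|(\Lambda-N)\ \ge\ 0 .
$$

Now let $b\le B$. A vertex of $S_b$ has weight $1$ to every other frame vertex outside $T_b$. A vertex of $T_b$ has weight $0$ to every frame vertex outside $S_b$. The weights between $S_b$ and $T_b$ cancel in the following difference, and so
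$$
\sum_{x\in S_b}d_x-\sum_{x\in T_b}d_x=s_b(n-1-t_b)-\sum_{x\in T_b}\eta_x .
$$
Substituting this and \eqref{eq:eta} into \eqref{eq:slack} gives
$$
\slack_D(\chi)=\Lambda H_b+2N^2-|S'||T'|-Q(S',T'),
$$
where
$$
Q(S',T')=\sum_{j\in S'}\big(d_j-(n-1-t_b)\big)+\sum_{j\in T'}(s_b-d_j).
$$
An item $j\in U$ contributes $\Lambda(u_j-\alpha_b)$ to $Q$ if it is placed in $S'$, and by \eqref{eq:order} a non-positive amount if it is placed in $T'$. An item $j\notin U$ contributes $\Lambda(v_j-\beta_b)$ if it is placed in $T'$, and a non-positive amount if it is placed in $S'$. The maximum of $Q$ over all disjoint $S',T'$ is therefore $\Lambda\cdot\load_b(U)$.

If $\load_b(U)\le H_b$, then every standard labelling of index $b$ has slack at least $2N^2-N^2\ge0$. When this holds for all $b\in[1,B]$, the sequence $D$ is graphic by Lemma~\ref{lem:standard}. If instead $\load_b(U)\ge H_b+1$ for some $b$, then the sets $S',T'$ that maximize $Q$ give slack at most $2N^2-\Lambda\le-\Lambda/2$.
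\end{proof}

By Lemma~\ref{lem:equiv}, the list sequence is realizable if and only if the instance of \UD\ has a solution. Taking equality in \eqref{eq:Lambda}, the construction runs in polynomial time, because the instance is written in unary. Theorem~\ref{thm:UD} now gives NP-hardness. A realizing graph certifies membership in NP, and Theorem~\ref{thm:graph} follows.

\section{NP-Completeness for Matrices}\label{sec:matrix}

We again start from triples $E_1,\ldots,E_r\subseteq[1,q]$. We use the bins and the function $\psi$ of Section~\ref{sec:tools} with $B=r+q+1$. Bin $k\le r$ belongs to the triple $E_k$, bin $r+e$ belongs to the element $e$, and bin $B$ is spare.

Each triple $E_k$ has six columns, and each column has two {\em options}:
\begin{itemize}
\item for each $e\in E_k$, an {\em incidence column} with options $4k+1$ and $4(r+e)$;
\item one {\em auxiliary column} with options $4k+3$ and $4B$;
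\item two auxiliary columns with options $4k$ and $4B$.
\end{itemize}
A {\em selection} is a sequence $Z$ of length $6r$ that picks one option for every column. The {\em reference sequence} $Y$, also of length $6r$, consists of the entries $4k+3,4k,4k$ for each $k\in[1,r]$, one entry $4(r+e)$ for each $e\in[1,q]$, and $3r-q$ entries equal to $4B$.

\begin{lemma}\label{lem:select}
An exact cover exists if and only if some selection $Z$ satisfies $Z\preceq Y$ and $\psi(Z)=\psi(Y)$.
\end{lemma}
\begin{proof}
Suppose that an exact cover exists. If $E_k$ is in the cover, put its incidence columns in the bins of their elements and its auxiliary columns in bin $k$. Otherwise, put its incidence columns in bin $k$ and its auxiliary columns in the spare bin. Each element bin receives one entry, and the spare bin receives $3(r-q/3)=3r-q$ entries. Bin $k\le r$ contains either $(4k+3,4k,4k)$ or $(4k+1,4k+1,4k+1)$. The latter arises from the former by two levelling operations inside the bin. Hence $Z\preceq Y$ and $\psi(Z)=\psi(Y)$.

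Conversely, let $Z$ be such a selection. By Lemma~\ref{lem:bins}, bin $k\le r$ contains three entries whose offsets from $4k$ sum to $3$. The available offsets are $1,1,1,3,0,0$, so the chosen ones are $1,1,1$ or $3,0,0$. Thus either none or all of the incidence columns of $E_k$ lie in element bins. By the same lemma, every element bin contains exactly one entry. So the triples whose incidence columns lie in element bins form an exact cover.
\end{proof}

It remains to enforce the equation $\psi(Z)=\psi(Y)$. We do this by storing $\psi$ in a low-order digit of the column sums. Let $M=6r\,\psi(4B)+1$, so that $\psi(Y)$, and $\psi(Z)$ for every selection $Z$, lie in $[0,M-1]$.

Replace every option $z$ by the admissible column sum $\hat z=Mz+\psi(z)$, and write $\hat Z$ for the image of a selection $Z$. Let $Y^*$ be obtained from $Y$ by multiplying all entries by $M$ and then adding $\psi(Y)$ to one largest entry. Thus
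$$
\tp_k(Y^*)=M\,\tp_k(Y)+\psi(Y)\qquad\text{for all } k\in[1,6r].
$$

\begin{lemma}\label{lem:digit}
A selection $Z$ satisfies $\hat Z\preceq Y^*$ if and only if $Z\preceq Y$ and $\psi(Z)=\psi(Y)$.
\end{lemma}
\begin{proof}
We have $\sm(\hat Z)=M\,\sm(Z)+\psi(Z)$. By the choice of $M$, the equation $\sm(\hat Z)=\sm(Y^*)$ holds if and only if $\sm(Z)=\sm(Y)$ and $\psi(Z)=\psi(Y)$. Both sides of the claimed equivalence imply these equations, so assume that they hold. For every $k\in[1,6r]$,
$$
M\,\tp_k(Z)\le\tp_k(\hat Z)\le M\,\tp_k(Z)+\psi(Y).
$$
Since $\psi(Y)<M$, it follows that $\tp_k(\hat Z)\le\tp_k(Y^*)$ if and only if $\tp_k(Z)\le\tp_k(Y)$. Theorem~\ref{thm:maj} completes the proof.
\end{proof}

Take $m=(4B+1)M$ rows, and prescribe the sum $|\{j:y^*_j\ge i\}|$ for row $i$. The number $m$ is polynomial in $r$ and bounds all entries of $Y^*$ and all admissible column sums. By Theorem~\ref{thm:GR}, a matrix with these row sums and admissible column sums exists if and only if $\hat Z\preceq Y^*$ for some selection $Z$. By Lemmas~\ref{lem:select} and~\ref{lem:digit}, this happens if and only if an exact cover exists. The matrix certifies membership in NP, and Theorem~\ref{thm:matrix} follows.

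\section{Applications and Extensions}\label{sec:ext}

We close with the consequences for three related problems.

\begin{problem}[Optimization]
Find a graph, or a $(0,1)$-matrix, that minimizes the total of given functions of its degrees or line sums.
\end{problem}
\noindent{\em Complexity}:
Given lists $L_i$, let $f_i(d)=0$ for $d\in L_i$ and $f_i(d)=1$ otherwise. The optimum is zero if and only if the lists can be realized. Theorem~\ref{thm:graph} therefore gives NP-hardness over complete graphs, and Theorem~\ref{thm:matrix} gives it for column sum optimization. Treating each prescribed row sum as a list of size one gives it for line sum optimization. This proves Theorem~\ref{thm:opt}.

\begin{problem}[Minimum deviation]
Given a list sequence $\LL$, find a graphic sequence $D$ that minimizes $\delta(D,\LL)=\sum_i\min_{c\in L_i}|d_i-c|$.
\end{problem}
\noindent{\em Complexity}:
For every fixed $\epsilon\in(0,1)$, it is NP-hard to distinguish between optimum $0$ and optimum greater than $n^{1-\epsilon}$, even for lists of size at most two.

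To see this, use the construction of Section~\ref{sec:frame} with the least even $\Lambda$ that satisfies \eqref{eq:Lambda} and exceeds $(4\omega)^{\lceil1/\epsilon\rceil}$. Its size remains polynomial. If the instance of \UD\ has a solution, the optimum is $0$. Otherwise, let $D$ be any graphic sequence, and let $D(U)$ be a sequence respecting the lists that is nearest to $D$ in $L_1$-distance. By Lemma~\ref{lem:equiv}, some labelling has slack at most $-\Lambda/2$ for $D(U)$, while its slack for $D$ is non-negative. By \eqref{eq:slack}, these two slacks differ by at most the $L_1$-distance between the sequences, which is $\delta(D,\LL)$. Since $n^\epsilon\ge\Lambda^\epsilon>4\omega$, we obtain
$$
\delta(D,\LL)\ \ge\ \Lambda/2\ \ge\ n/(4\omega)\ >\ n^{1-\epsilon}.
$$

\begin{problem}[Bounded gaps]
Decide whether $\LL$ is realizable, given that consecutive elements of each list differ by at most $g$, where $g\ge1$.
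\end{problem}
\noindent{\em Solution}:
This can be done in time $n^{O(g^2)}$. Hence unbounded gaps are necessary in Theorem~\ref{thm:graph}, unless $\mathrm{P}=\mathrm{NP}$.

For a level $h$, call the largest element of $L_i$ that is at most $h$ and the smallest element that is at least $h$ the {\em candidates} of vertex $i$, whenever they exist. Suppose that a graphic sequence respects $\LL$, and let $h$ be its Durfee number. Move every entry to the candidate on its own side of $h$. If the sum becomes odd, then some entry has moved by an odd amount, and we undo that one move. The resulting sequence is graphic by Lemma~\ref{lem:durfee}. So we may assume that all vertices but one take a candidate.

We try all $O(n^3)$ choices of $h$, of the exceptional vertex and of its degree. If a vertex has two different candidates, then they lie on opposite sides of $h$ and differ by at most $g$. There are therefore at most $g^2$ possible pairs of candidates. Vertices with the same pair are interchangeable, so it suffices to try, for each pair, every number of vertices that take the larger value. Each of the resulting $n^{O(g^2)}$ sequences is checked by Theorem~\ref{thm:EG}(iii).

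\end{document}
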